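\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=3.25cm,right=3.25cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\Gm}{\mathbb{G}_{m,\R}}
\newcommand{\Ga}{\mathbb{G}_{a,\R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{\mathrm{H}^0}
\DeclareMathOperator{\Spec}{Spec}
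\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\title{Affine surfaces with infinite Pythagoras number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pythagoras number, sum of squares, real closed field, affine surface, torus action}
\subjclass[2020]{11E25, 14P05, 14R20, 12J15}

\begin{document}

\begin{abstract}
Choi, Dai, Lam and Reznick asked whether a real affine algebra of dimension two has infinite Pythagoras number. We show that it does over every non-archimedean ordered field, and we determine all affine algebras with finite Pythagoras number over a non-archimedean real closed field. Over $\R$ we obtain a partial answer, which covers the surfaces whose non-real boundary is negative definite and a class of surfaces with torus actions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Pythagoras number $P(A)$ of a commutative ring $A$ is the least $n\le\infty$ such that every sum of squares in $A$ is a sum of $n$ squares. Its study for affine algebras goes back to Choi, Dai, Lam and Reznick \cite{CDLR}. They showed that $P(A)$ is finite if $A$ has dimension at most one over a real closed field, and infinite if $A$ is a real domain of dimension at least three. Here a domain is called \emph{real} if its fraction field can be ordered. The second result was extended to larger classes of rings by Fernando, Ruiz and Scheiderer in \cite{FRS}.

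The case of dimension two is left as a problem in \cite{CDLR}, where it is proved that $P(k[x,y])=\infty$ for every real field $k$. Over $\R$, B\l achut and Kowalczyk \cite{BK} obtained the same conclusion for a large class of surfaces $z^2=f(x,y)$. Ouyang, Song and Zhang \cite{OSZ} obtained it for the complement of a hyperplane section of a projective surface, provided that this section is real on the normalization. These results all depend on the geometry of the surface at infinity.

Our first result solves the problem, with no hypothesis on the surface, when the ground field is non-archimedean.

\begin{theoremA}[Theorem \ref{main}]\label{A}
Let $A$ be a finitely generated domain of dimension at least two over a field $k$. Assume that $\Frac(A)$ has an ordering whose restriction to $k$ is non-archimedean. Then $P(A)=\infty$.
\end{theoremA}

The assumption holds for every real domain over a non-archimedean real closed field, over a field of Laurent series, or over a function field of positive transcendence degree (Corollary \ref{functionfields}). In particular, the problem has a positive answer over all finitely generated real fields other than number fields. We also obtain a classification, in which the algebra may be non-reduced and of any dimension.

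\begin{corollaryA}[Corollary \ref{classification}]\label{B}
Let $A$ be a finitely generated algebra over a non-archimedean real closed field $R$. Then $P(A)$ is finite if and only if the Zariski closure of the set of $R$-points of $\Spec(A)$ has dimension at most one.
\end{corollaryA}

The proof of Theorem \ref{A} places the polynomials of large length constructed in \cite{CDLR} in an infinitesimal disc around a smooth point. On such a disc every bounded regular function reduces to a polynomial in two variables, whatever its degree. Infinitesimal rescaling over a non-archimedean field was used by Scheiderer \cite{Sch} to rule out degree bounds for weighted sums of squares; here it serves to control the number of squares.

\medskip

Over $\R$, the same construction applies as soon as the degree of a sum of squares bounds the degrees of its summands. Powers and Scheiderer \cite{PoS} showed that this is the case when all divisors at infinity are real. For surfaces, we can allow non-real divisors.

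\begin{theoremA}[Theorem \ref{negdef}]\label{C}
Let $V$ be a real affine surface over $\R$. If the non-real boundary curves of some completion of $V$ have a negative definite intersection matrix, then $P(\R[V])=\infty$.
\end{theoremA}

This contains the case treated in \cite{OSZ}, in which the non-real curves are contracted by a morphism to a projective surface. It also applies to surfaces for which no such contraction exists (Example \ref{noncontractible}). In the presence of a group action, the hypothesis can be replaced by a condition on bounded functions.

\begin{theoremA}[Theorem \ref{actions}]\label{D}
Let $V$ be a normal real affine surface over $\R$ on which every bounded polynomial function is constant. Assume that $V$ carries a non-trivial action of $\Ga$ or of $\Gm$, or a non-trivial action of the circle $\Sc$ with a complex fixed point. Then $P(\R[V])=\infty$.
\end{theoremA}

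For the circle, we use the real form of the presentation of Altmann and Hausen \cite{AH}, due to Dubouloz and Liendo \cite{DL} and, for arbitrary real tori, to Gillard \cite{Gi}. It turns the existence of a fixed point into the negativity of a divisor on a curve.

We do not settle the problem over $\R$ or over number fields. Theorems \ref{C} and \ref{D} give no information on surfaces with non-constant bounded polynomial functions, such as the sphere. The required degree bound can also fail without such functions, for a free circle action (Example \ref{elliptic}).

\medskip

The notation is fixed in \S\ref{notation}. In \S\ref{disc} we recall the polynomials of \cite{CDLR} and transport them to an infinitesimal disc. Theorem \ref{A} and Corollary \ref{B} are proved in \S\ref{nonarch}. In \S\ref{reals} we pass to the real numbers and prove Theorems \ref{C} and \ref{D}. Examples are collected in \S\ref{examples}.

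\section{Notation}\label{notation}

Rings are commutative and fields have characteristic zero. The \emph{length} of a sum of squares $f\in A$ is the least $n$ such that $f$ is a sum of $n$ squares in $A$. Thus $P(A)$ is the supremum of the lengths. Ring homomorphisms do not increase length, and sums of squares lift along surjections, so $P(A)\geq P(A/I)$ for every ideal $I$.

An ordered field is \emph{non-archimedean} if it has an element larger than every integer. We refer to \cite{BCR} for the real Nullstellensatz, for the Tarski--Seidenberg transfer principle, and for the Artin--Lang theorem. We use the latter in the following form. Let $A$ be a finitely generated domain over $k$, let $\Frac(A)$ be ordered, and let $R$ be the real closure of $k$ for the induced ordering. Then every non-empty open subset of $\Spec(A)$ has an $R$-point.

A \emph{real affine surface over $\R$} is a scheme $V=\Spec(\R[V])$, where $\R[V]$ is a finitely generated real domain of dimension two over $\R$. It has a smooth real point, and hence it is geometrically integral. We denote by $B(V)\subset\R[V]$ the subalgebra of functions that are bounded on $V(\R)$. An integral curve over $\R$ is \emph{real} if its function field is real. A smooth integral curve is real if and only if it has a real point. Intersection numbers are computed over $\C$.

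\section{Sums of squares on an infinitesimal disc}\label{disc}

\subsection{Polynomials of large length}

Define polynomials $F_n\in\Z[x,y]$ by
\[
F_1=1,\qquad F_{n+1}=1+\bigl(y-x^{2^n}\bigr)^2F_n .
\]
Then $F_n$ has degree $2^{n+1}-4$, and it is a sum of $n$ squares in $\Z[x,y]$. The following lemma and its proof are from \cite{CDLR}.

\begin{lemma}\label{cdlr}
For every real field $\kappa$, the length of $F_n$ in $\kappa[x,y]$ is $n$.
\end{lemma}

\begin{proof}
Since $\kappa$ is real, the degree of a sum of squares of polynomials is twice the largest degree of these polynomials. The lemma is clear for $n=1$. Assume it for $n$, and suppose that $F_{n+1}=h_1^2+\dots+h_n^2$. Put $w=y-x^{2^n}$.

In $\kappa[x,y]/(w)=\kappa[x]$ we have $\sum h_i^2=1$. So the $h_i$ are congruent modulo $w$ to the coordinates of a unit vector of $\kappa^n$. After applying a reflection of $\kappa^n$, we may assume that this vector is $(1,0,\dots,0)$. Write $h_1=1+wg_1$ and $h_i=wg_i$ for $i\geq2$. Then
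\[
w^2F_n=2wg_1+w^2\sum_{i=1}^n g_i^2 .
\]
Hence $w$ divides $g_1$, and $w^2$ divides $h_1-1$. As $\deg h_1\le 2^{n+1}-2<\deg w^2$, we get $g_1=0$. Thus $F_n$ is a sum of $n-1$ squares, a contradiction.
\end{proof}

\subsection{Restricted power series}

In this subsection, $K$ is a field with a non-trivial ultrametric absolute value $|\cdot|\colon K\to\R_{\geq0}$ whose residue field $\kappa$ is real. We do not assume that $K$ is complete. Let $K\langle x,y\rangle\subset K[[x,y]]$ be the subring of series whose coefficients tend to zero.

\begin{lemma}\label{restricted}
The length of $F_n$ in $K\langle x,y\rangle$ is $n$.
\end{lemma}

\begin{proof}
Suppose that $F_n=g_1^2+\dots+g_r^2$. Among the coefficients of the $g_i$ there is one, say $c$, of largest absolute value. The series $g_i/c$ reduce to polynomials in $\kappa[x,y]$, not all zero. If $|c|>1$, the sum of the squares of these polynomials is zero, which is impossible since $\kappa$ is real. So $|c|\le1$, and the identity reduces to an identity in $\kappa[x,y]$. Lemma \ref{cdlr} gives $r\geq n$.
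\end{proof}

\begin{proposition}\label{chart}
Let $A$ be a finitely generated $K$-algebra, let $\m\subset A$ be the ideal of a smooth $K$-point, and let $u,v\in\m$ be linearly independent in $\m/\m^2$.
\begin{enumerate}[leftmargin=0.75cm,label=(\roman*)]
\item There exists $\rho>0$ such that $F_n(u/\eps,v/\eps)$ has length $n$ in $A$, for all $n\geq1$ and all $\eps\in K$ with $0<|\eps|<\rho$.
\item If $A$, $\m$, $u$ and $v$ are defined over a subfield on which the absolute value is trivial, then one can take $\rho=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose generators $x_1=u,\ x_2=v,\ x_3,\dots,x_s\in\m$ of the algebra $A$ such that $x_1,\dots,x_d$ form a basis of $\m/\m^2$ and $x_j\in\m^2$ for $j>d$. For $j>d$, we then have a relation
\[
x_j=Q_j(x_1,\dots,x_s),
\]
where $Q_j$ is a polynomial over $K$ without terms of degree less than two. The completion of $A$ at $\m$ is $K[[x_1,\dots,x_d]]$. We obtain a homomorphism $A\to K[[x,y]]$ by sending $x_1$ to $x$, $x_2$ to $y$, and $x_3,\dots,x_d$ to zero. Let $\varphi_j(x,y)$ be the image of $x_j$. It has no constant term.

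Choose $\eps_0\in K^*$ such that $|\eps_0|\le1$ and $|\eps_0c|\le1$ for every coefficient $c$ of the $Q_j$. In case (ii) we make all the choices over the subfield, and we take $\eps_0=1$. The series $\psi_j=\eps_0^{-1}\varphi_j(\eps_0x,\eps_0y)$ are equal to $x$, $y$ or $0$ for $j\le d$, and they satisfy
\[
\psi_j=\eps_0^{-1}Q_j(\eps_0\psi_1,\dots,\eps_0\psi_s)\qquad(j>d).
\]
The right-hand side is a polynomial in the $\psi_i$ whose coefficients have absolute value at most one, without terms of degree less than two. Its part of degree $m$ in $x,y$ therefore involves only the parts of degree less than $m$ of the $\psi_i$. By induction on $m$, all coefficients of the $\psi_j$ have absolute value at most one.

Put $\rho=|\eps_0|$ and let $0<|\eps|<\rho$. The coefficients of degree $m$ of $\varphi_j(\eps x,\eps y)$ are bounded by $\rho\,(|\eps|/\rho)^m$, which tends to zero. Hence $x_j\mapsto\varphi_j(\eps x,\eps y)$ defines a homomorphism $A\to K\langle x,y\rangle$. It sends $F_n(u/\eps,v/\eps)$, which is a sum of $n$ squares in $A$, to $F_n$. We conclude by Lemma \ref{restricted}.
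\end{proof}

\section{Affine algebras over non-archimedean fields}\label{nonarch}

\subsection{Real domains of dimension at least two}

A non-archimedean ordered field need not have an absolute value of the kind used above. We obtain one by descending to a finitely generated subfield.

\begin{theorem}\label{main}
Let $A$ be a finitely generated domain of dimension at least two over a field $k$. Assume that $\Frac(A)$ has an ordering whose restriction to $k$ is non-archimedean. Then there exist $a,b\in A$ such that $F_n(a,b)$ has length $n$ for every $n\geq1$. In particular, $P(A)=\infty$.
\end{theorem}

\begin{proof}
$\bullet$ \emph{\textbf{Step 1}: Local parameters.}

Let $R$ be the real closure of $k$. By the Artin--Lang theorem, there is a $k$-homomorphism $p\colon A\to R$ whose kernel $\m$ is a smooth closed point. Choose $u,v\in\m$ linearly independent in $\m/\m^2$ over $A/\m$. Since $A/\m$ is separable over $k$, we have $\m/\m^2\cong\Omega_{A/k}\otimes_A A/\m$. So $du$ and $dv$ are linearly independent at $p$.

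\smallskip

$\bullet$ \emph{\textbf{Step 2}: Descent to a valued field.}

Choose a finitely generated subfield $k_1\subset k$ and a finitely generated $k_1$-algebra $A_1$ with $A=A_1\otimes_{k_1}k$ and $u,v\in A_1$. After enlarging $k_1$, we may assume that it is non-archimedean and that $p(A_1)$ is algebraic over $k_1$. The algebraic closure $K$ of $k_1$ in $R$ is real closed. The homomorphism $p$ defines a smooth $K$-point of $A_K=A_1\otimes_{k_1}K$, at which $u$ and $v$ vanish and have independent differentials.

The convex hull of $\Z$ in $K$ is a proper valuation ring containing $\Q$. Its rank is finite, being at most the transcendence degree of $K$ over $\Q$. It is therefore contained in a valuation ring of rank one. This ring is again convex, so its residue field is real. We obtain an absolute value on $K$ as in \S\ref{disc}. It is non-trivial on $k_1$, because $K/k_1$ is algebraic.

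\smallskip

$\bullet$ \emph{\textbf{Step 3}: Computation of the length.}

By Proposition \ref{chart}, there is $\eps\in k_1^*$ such that $f_n=F_n(u/\eps,v/\eps)\in A_1$ has length $n$ in $A_K$ for all $n$. Clearly $f_n$ is a sum of $n$ squares in $A$. Suppose that it is a sum of $n-1$ squares in $A$, and hence in $A_K\otimes_KR$. Expand the summands in a basis of $A_K$ over $K$. The identity becomes a finite system of polynomial equations over $K$ with a solution in $R$. By the transfer principle, this system has a solution in $K$. Then $f_n$ is a sum of $n-1$ squares in $A_K$, a contradiction.
\end{proof}

Every ordering of a field $k_0((t))$ is non-archimedean, since $1\pm nt$ is a square for every integer $n$. A function field can have archimedean orderings, but they can be avoided.

\begin{corollary}\label{functionfields}
Let $k$ be a finitely generated transcendental extension of a field $k_0$. Then every finitely generated real domain of dimension at least two over $k$ has infinite Pythagoras number.
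\end{corollary}

\begin{proof}
Let $L$ be the fraction field of the domain, and let $t\in k$ be transcendental over $k_0$. Write $L=\Frac(S)$, where $S$ is a finitely generated $k_0$-algebra containing $t$. By the Artin--Lang theorem, $S$ has a smooth closed point $\m$ with real residue field $\kappa$. Completing at $\m$, we get an embedding
\[
S\hookrightarrow\kappa[[z_1,\dots,z_e]]\subset\kappa((z_1))\cdots((z_e)).
\]
The last field is real, and we restrict one of its orderings to $L$. For $a\in\m$ and $n\in\Z$, the elements $1\pm na$ are squares in the completion, so $a$ is infinitesimal. Let $\mu$ be the minimal polynomial over $k_0$ of the image of $t$ in $\kappa$. Then $\mu(t)$ is a non-zero element of $k\cap\m$. Hence the ordering is non-archimedean on $k$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Classification over a real closed field}

The finiteness assertion in the next statement is proved over $\R$ in \cite{OSZ}. We include a proof that is valid over any real closed field.

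\begin{corollary}\label{classification}
Let $R$ be a non-archimedean real closed field and let $A$ be a finitely generated $R$-algebra. Let $I\subset A$ be the ideal of elements vanishing at all $R$-points. Then $P(A)<\infty$ if and only if $\dim A/I\le1$ (this includes the case $I=A$).
\end{corollary}

\begin{proof}
Suppose that $\dim A/I\geq2$, and choose a minimal prime $\mathfrak p$ over $I$ with $\dim A/\mathfrak p\geq2$. The $R$-points are dense in $\Spec(A/\mathfrak p)$, so $A/\mathfrak p$ is real. By Theorem \ref{main}, we have $P(A)\geq P(A/\mathfrak p)=\infty$.

Suppose now that $\dim A/I\le1$, and let $a_1,\dots,a_r$ generate $I$. By the real Nullstellensatz, there are $m,c\geq1$ such that each $-a_i^{2m}$ is a sum of $c$ squares in $A$. The identity
\[
a_i^{2m}b=a_i^{2m}\Bigl(\frac{b+1}{2}\Bigr)^2-a_i^{2m}\Bigl(\frac{b-1}{2}\Bigr)^2
\]
shows that every element of $J=(a_1^{2m},\dots,a_r^{2m})$ is a sum of $r(c+1)$ squares. Therefore
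\[
P(A)\le P(A/J)+r(c+1).
\]
The algebra $A/J$ is finitely generated of dimension at most one over a real closed field, so $P(A/J)<\infty$ by \cite{CDLR}.
\end{proof}

\section{Affine surfaces over the real numbers}\label{reals}

Throughout this section, $V$ is a real affine surface over $\R$ and $A=\R[V]$.

\subsection{Degree bounds}

The following condition is a strong form of the stability studied in \cite{PoS,Sch}: it concerns all representations of an element as a sum of squares.

\begin{definition}
The surface $V$ is \emph{strongly stable} if, for every finite-dimensional subspace $U\subset A$, there is a finite-dimensional subspace $W\subset A$ with the following property: whenever $g_1,\dots,g_r\in A$ and $g_1^2+\dots+g_r^2\in U$, all the $g_i$ lie in $W$.
\end{definition}

\begin{proposition}\label{stable}
Let $u,v\in A$ be local parameters at a smooth real point of $V$.
\begin{enumerate}[leftmargin=0.75cm,label=(\roman*)]
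\item Let $n\geq1$ and let $W\subset A$ be a finite-dimensional subspace. For all sufficiently small $\eps>0$, the element $F_n(u/\eps,v/\eps)$ is not a sum of $n-1$ squares of elements of $W$.
\item If $V$ is strongly stable, then $P(A)=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set of $\eps>0$ for which such a representation exists is semialgebraic. If the assertion fails, this set contains an interval $(0,\eta)$. Let $K$ be the real closed field of real Puiseux series in a positive infinitesimal $t$. By the transfer principle, $F_n(u/t,v/t)$ is a sum of $n-1$ squares in $A\otimes_\R K$. The $t$-adic absolute value is trivial on $\R$ and has residue field $\R$, so this contradicts Proposition \ref{chart} (ii).

(ii) For fixed $n$, the elements $F_n(u/\eps,v/\eps)$ span a finite-dimensional subspace $U$. Apply (i) to the corresponding space $W$. For small $\eps$, the element $F_n(u/\eps,v/\eps)$ has length $n$.
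\end{proof}

\subsection{The non-real boundary}

Choose a closed embedding $V\subset\mathbb A^s_\R$, and let $\overline V$ be the closure of $V$ in $\mathbb P^s_\R$. Let $\pi\colon X\to\overline V$ be a birational morphism from a smooth projective surface, and let $H$ be the pull-back of the hyperplane at infinity. We call $X$ a \emph{completion} of $V$ if the prime components of $H$ are smooth. Completions exist by resolution of singularities, and the blow-up of a completion at a closed point is again a completion.

The \emph{non-real boundary} $N\subset X$ is the union of the non-real components of $H$. It has no real points. The empty set is regarded as negative definite.

\begin{theorem}\label{negdef}
If the non-real boundary of some completion of $V$ has a negative definite intersection matrix, then $V$ is strongly stable and $P(\R[V])=\infty$.
\end{theorem}

\begin{proof}
Let $U\subset A$ be finite-dimensional. Choose $m$ such that $\Div(f)+2mH\geq0$ for all non-zero $f\in U$. Let $f=\sum g_i^2\in U$, and let $g$ be one of the $g_i$. We may assume that $g\neq0$, so that $f\neq0$. If $C$ is a real component of $H$, the valuation $\ord_C$ has a real residue field, whence
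\[
\ord_C(f)=2\min_i\ord_C(g_i).
\]
Moreover, $g$ is regular outside $H$. Thus $\Div(g)+mH$ is effective outside $N$. Write
\[
\Div(g)+mH=E-G,
\]
where $E$ and $G$ are effective without common components. Then $G$ is supported on $N$, and
\[
0\le E\cdot G=mH\cdot G+G^2 .
\]
The function $G\mapsto G^2$ is a negative definite quadratic form on the lattice of divisors supported on $N$, and $G\mapsto mH\cdot G$ is linear. So only finitely many $G$ satisfy this inequality. If $G_0$ is an upper bound for them, then $g$ lies in the finite-dimensional space $A\cap\Ho(X,\mathcal O(mH+G_0))$. Hence $V$ is strongly stable, and Proposition \ref{stable} applies.
\end{proof}

The next lemma uses the description of bounded functions by completions, due to Plaumann and Scheiderer \cite{PlS}.

\begin{lemma}\label{nef}
Assume that $V$ is normal and that $B(V)=\R$. If $N$ is not negative definite, then it supports a non-zero effective nef divisor $F$ such that $\Ho(X,\mathcal O(jF))=\R$ for all $j\geq0$. In particular, $F^2=0$.
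\end{lemma}

\begin{proof}
There is a non-zero divisor $G$ supported on $N$ with $G^2\geq0$. Replacing its coefficients by their absolute values does not decrease $G^2$, so we may assume that $G$ is effective. The negative part of its Zariski decomposition has negative definite support. Hence the positive part is non-zero. It is defined over $\R$ by uniqueness, and we let $F$ be a multiple of it with integer coefficients.

A function $g\in\Ho(X,\mathcal O(jF))$ is regular on $\pi^{-1}(V)$, so it belongs to $A$ by normality. It is also regular at every point of the compact set $X(\R)$, because $N(\R)=\varnothing$. Since $\pi$ is an isomorphism over the complement of a finite subset of $V$, the function $g$ is bounded on $V(\R)$. Thus $g$ is constant. Finally, $F$ is nef and not big, so $F^2=0$.
\end{proof}

\subsection{Surfaces with a group action}\label{groups}

Suppose that $V$ is normal and carries an effective action of $\Sc$. The complexified action gives a grading $A\otimes_\R\C=\bigoplus_{m\in\Z}A_m$, and complex conjugation $g\mapsto\bar g$ exchanges $A_m$ and $A_{-m}$. We use the following presentation; see \cite[Theorem 2.7]{DL} or \cite[Theorem 4.6 and \S5.3]{Gi}. There are a smooth geometrically integral affine curve $Y$ over $\R$, a $\Q$-divisor $D$ on $Y_\C$, and a rational function $\chi$ of weight one on $V_\C$, such that
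\begin{equation}\label{presentation}
A_m=\Ho\bigl(Y_\C,\mathcal O(\lfloor mD\rfloor)\bigr)\chi^m\qquad(m\geq0).
\end{equation}
The real structure is encoded by the function $h=\chi\bar\chi\in\R(Y)^*$. We write $\overline D$ for the conjugate of $D$.

\begin{theorem}\label{actions}
Assume that $V$ is normal and that $B(V)=\R$. Then $V$ is strongly stable, and $P(\R[V])=\infty$, in each of the following cases:
\begin{enumerate}[leftmargin=0.75cm,label=(\roman*)]
\item $V$ carries a non-trivial action of $\Ga$ or of $\Gm$;
\item $V$ carries a non-trivial action of $\Sc$ which has a fixed point in $V(\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{stable}, it suffices to prove strong stability.

(i) Let $L$ be the field of invariant rational functions. There is a function $w$, transcendental over $L$, such that $\R(V)=L(w)$ and $A\subset L[w,w^{-1}]$. For $\Gm$, take a homogeneous rational function of least positive degree; for $\Ga$, take a local slice. Choose a completion $X$ on which $L$ defines a morphism to a smooth projective curve. Its fibers are connected.

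A component of $H$ which dominates this curve defines a place of $L(w)$ over $L$, at which some element of $A$ has a pole. This place is $w=0$ or $w=\infty$. Its residue field is $L$, which is real. Hence $N$ is contained in fibers. By Zariski's lemma, a non-zero effective nef divisor supported on $N$ is a positive rational combination of fibers, so one of its multiples has non-constant sections. By Lemma \ref{nef}, $N$ is negative definite, and Theorem \ref{negdef} applies.

\smallskip

(ii) After dividing by a finite subgroup, we may assume that the action is effective. We use \eqref{presentation}. Let $Z$ be the smooth projective model of $Y$, and put $\Sigma=Z\setminus Y$.

\smallskip

$\bullet$ \emph{\textbf{Step 1}: Every point $q\in\Sigma$ is real, and $h>0$ on a half-branch of $Z(\R)$ at $q$.}

Over the complement of a finite subset of $Y$, the function $\chi$ is regular, so $h=|\chi|^2\geq0$ at the real points of $V$. If the claim fails at $q$, then $q$ is not in the closure of the image of $V(\R)$ in $Z(\R)$. By the Riemann--Roch theorem, there is a non-constant function in $\R(Z)$ whose only pole is the closed point $q$. Its pull-back belongs to $B(V)$, a contradiction.

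\smallskip

$\bullet$ \emph{\textbf{Step 2}: A divisor of negative degree.}

Put $\Delta=\Div_Y(h)-D-\overline D$. If $m>0$ and $mD$ is integral, then
\[
A_mA_{-m}=\Ho\bigl(Y_\C,\mathcal O(mD+m\overline D)\bigr)h^m=\Ho\bigl(Y_\C,\mathcal O(-m\Delta)\bigr).
\]
This is an ideal of $A_0=\C[Y]$, so $\Delta\geq0$. It is a proper ideal, because all elements of $A_m$ vanish at a fixed point. Thus $\deg\Delta>0$. On $Z_\C$, consider the $\Q$-divisor
\[
D'=D+\frac12\sum_{q\in\Sigma}\ord_q(h)\,q .
\]
Since $\Div_Z(h)$ has degree zero, we have $\deg D'=-\frac12\deg\Delta<0$.

\smallskip

$\bullet$ \emph{\textbf{Step 3}: The bound on the summands.}

Let $U\subset A$ be finite-dimensional. Choose an integer $c$ such that the component $f_0$ of weight zero of every $f\in U$ satisfies $\ord_q(f_0)\geq-2c$ for all $q\in\Sigma$. Let $f=\sum_ig_i^2\in U$, and let $g_{i,m}\in A_m$ be the components of $g_i$. Write $g_{i,m}=\varphi_{i,m}\chi^m$ for $m\geq0$. As $g_{i,-m}=\bar g_{i,m}$, we have
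\[
f_0=\sum_i\Bigl(\varphi_{i,0}^2+2\sum_{m>0}\varphi_{i,m}\,\bar\varphi_{i,m}\,h^m\Bigr).
\]
All terms are non-negative on the half-branch of Step 1, so their leading terms at $q$ cannot cancel. Therefore
\[
2\ord_q(\varphi_{i,m})+m\ord_q(h)\geq-2c\qquad(q\in\Sigma).
\]
Together with \eqref{presentation}, this gives $\varphi_{i,m}\in\Ho(Z_\C,\mathcal O(\lfloor mD'+c\Sigma\rfloor))$. These spaces are finite-dimensional, and they vanish for large $m$ by Step 2. Hence the $g_i$ lie in a finite-dimensional space which depends only on $U$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The sphere over a function field}

\begin{example}
Let $k_0$ be a real field, let $k=k_0(t)$, and let $A=k[x,y,z]/(x^2+y^2+z^2-1)$. Apply Proposition \ref{chart} (ii) to the $t$-adic absolute value and to the point $(0,0,1)$. It shows that $F_n(x/t,y/t)$ has length $n$ in $A$ for all $n$. Here the conic at infinity is non-real, and the points of the surface over any real closure of $k$ form a bounded set.
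\end{example}

\subsection{A non-real boundary that cannot be contracted}

We adapt Hironaka's example of a negative curve without an algebraic contraction \cite[Example V.5.7.3]{Ha}.

\begin{example}\label{noncontractible}
Let $C\subset\mathbb P^2_\R$ be the quartic $x^4+y^4+z^4=0$, and let $\ell$ be the line $z=0$. Choose $p_1,\dots,p_9\in C(\C)\setminus\ell$ such that the classes of $\ell|_C$ and of the divisors $p_i+\bar p_i$ are linearly independent in $\mathrm{Pic}(C_\C)$. This is possible by Baire's theorem. Indeed, $C$ is not hyperelliptic, so the class of $p+\bar p$ varies with $p$, and each non-trivial relation defines a proper real analytic subset of $C(\C)^9$.

Let $X$ be the blow-up of the plane at these eighteen points, and let $C'$ be the strict transform of $C$. The divisor $H=a\ell+C'$ is very ample for large $a$. Its complement $V$ is a smooth real affine surface, and the non-real boundary is $C'$. Since $C'^2=-2$, Theorem \ref{negdef} gives $P(\R[V])=\infty$.

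On the other hand, $V$ is not an open subset of a normal projective surface $X_1$ all of whose boundary curves are real. Suppose that it is, and take a common resolution of $X$ and $X_1$. All components of the preimage of $C'$ are non-real, so they are contracted in $X_1$. A general real hyperplane section of $X_1$ then gives a non-zero effective divisor on $X$, defined over $\R$ and disjoint from $C'$. Restricting its class to $C'$ gives a relation excluded above.
\end{example}

\subsection{A free circle action}

The last example shows that strong stability in Theorem \ref{actions} (ii) requires the fixed point. A related phenomenon for semialgebraic subsets of the plane was found by Mondal and Netzer \cite{MN}.

\begin{example}\label{elliptic}
Let $E$ be the elliptic curve $y^2=x^3+2$, with origin $O$, and let $Y=E\setminus\{O\}$. The point $p=(-3,5i)$ has infinite order, since it corresponds over $\C$ to the point $(3,5)$ of $y^2=x^3-2$. The function $h=x+3$ is positive on $Y(\R)$, and $\Div_Y(h)=p+\bar p$. So the rule $\bar\chi=h/\chi$ defines a real structure on
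\[
\bigoplus_{m\in\Z}\Ho\bigl(Y_\C,\mathcal O(mp)\bigr)\chi^m .
\]
We obtain a smooth real affine surface $V$ with a free circle action, and $V(\R)$ maps onto $Y(\R)$.

By averaging over the circle, the homogeneous components of a bounded function are bounded. A function $\varphi\chi^m$ is bounded only if $\varphi\in\Ho(E_\C,\mathcal O(mp-mO))$. This space is zero for $m\neq0$, so $B(V)=\R$.

For each $m\geq1$, choose a non-zero $\varphi_m\in\Ho(E_\C,\mathcal O(mp-mO+O))$, and write $\varphi_m\chi^m=a_m+ib_m$ with $a_m,b_m\in\R[V]$. Then
\[
a_m^2+b_m^2=\varphi_m\bar\varphi_mh^m\in\Ho(E,\mathcal O(2O))=\R\oplus\R x,
\]
whereas the $a_m$ and $b_m$ span an infinite-dimensional space. Thus $V$ is not strongly stable. We do not know whether $P(\R[V])$ is finite.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).

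\bibitem{BK} K. B\l achut and T. Kowalczyk, \emph{Sums of squares on hypersurfaces}, arXiv:2308.00095.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CDLR} M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. 336 (1982).

\bibitem{DL} A. Dubouloz and A. Liendo, \emph{Normal real affine varieties with circle actions}, Ann. Inst. Fourier 72 (2022).

\bibitem{FRS} J. F. Fernando, J. M. Ruiz and C. Scheiderer, \emph{Sums of squares in real rings}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{Gi} P.-A. Gillard, \emph{Real torus actions on real affine algebraic varieties}, arXiv preprint, 2021.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{MN} P. Mondal and T. Netzer, \emph{How fast do polynomials grow on semialgebraic sets?}, J. Algebra 413 (2014).

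\bibitem{OSZ} Y. Ouyang, Q. Song and C. Zhang, \emph{Finiteness of Pythagoras numbers of finitely generated real algebras}, arXiv:2503.17751.

\bibitem{PlS} D. Plaumann and C. Scheiderer, \emph{The ring of bounded polynomials on a semi-algebraic set}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{PoS} V. Powers and C. Scheiderer, \emph{The moment problem for non-compact semialgebraic sets}, Adv. Geom. 1 (2001).

\bibitem{Sch} C. Scheiderer, \emph{Non-existence of degree bounds for weighted sums of squares representations}, J. Complexity 21 (2005).

\end{thebibliography}

\end{document}
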